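\documentclass[10pt,a4paper]{article}
\usepackage[a4paper,hmargin=32mm,vmargin=35mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,float,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Folkman numbers versus Ramsey numbers:\\the cost of a small clique number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove lower bounds on the Folkman number $F_r(k)$, the least order of a $K_{k+1}$-free graph in which every $r$-coloring of the edges has a monochromatic $K_k$. We show that for every $r\ge3$ it exceeds the Ramsey number $R_r(k)$ by a factor exponential in $k$, and that for most $r$ it is at least roughly the square of $R_r(k)$. We also prove the explicit bound $F_r(k)=\Omega_r(2^{(r-7/4)k})$ for $r\ge3$. For two colors we do not obtain an exponential separation, but we improve the known lower bound by a superpolynomial factor, to $2^{k/2+\sqrt{k/8}-3}$.
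\end{abstract}

\section{Introduction}
A graph is \emph{Ramsey} for $K_k$ in $r$ colors if every coloring of its edges with $r$ colors contains a monochromatic $K_k$. The least order of such a graph is the Ramsey number $R_r(k)$, and it is attained by a complete graph. Large cliques are, however, not necessary for the Ramsey property. Answering a question of Erd\H{o}s and Hajnal, Folkman \cite{Folkman} (for $r=2$) and Ne\v{s}et\v{r}il and R\"odl \cite{NR} (for all $r$) constructed graphs that are Ramsey for $K_k$ and contain no $K_{k+1}$. These are called \emph{Folkman graphs}, and their least order is the \emph{Folkman number} $F_r(k)$.

This paper asks how many extra vertices the restriction on the clique number costs. Trivially $F_r(k)\ge R_r(k)$, and the exponential lower bounds quoted in the literature come from this inequality \cite{RRS,BS}. To our knowledge it has been open, for every fixed $r$, whether the ratio $F_r(k)/R_r(k)$ grows exponentially in $k$, or even faster than every polynomial.

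\paragraph{Related work.}
Most asymptotic work on Folkman numbers concerns upper bounds. The original constructions have tower-type size. R\"odl, Ruci\'nski, and Schacht \cite{RRS} gave a bound that is exponential in a polynomial of $k$ and $r$, and Balogh and Samotij \cite{BS} improved it to $(Ckr\,R_r(k))^{21k^2}$.

For Ramsey numbers, Erd\H{o}s \cite{Erdos} proved that $R_2(k)>2^{k/2}$ for $k\ge3$ by the first moment method, and the refinement by Spencer \cite{Spencer} has order $k2^{k/2}$. With more colors, the product construction of Abbott \cite{Abbott} was improved exponentially by Conlon and Ferber \cite{CF} and by Wigderson \cite{Wigderson}, among others. Brada\v{c} \cite{Bradac} recently showed that $R_r(k)=\Omega(2^{(r-1)k/2})$ for fixed $r\ge3$, and the preprint \cite{Order} shows that $\log R_r(k)$ has order $rk\log r$.

The standard tool for exploiting the clique number is the observation of Lin \cite{Lin} that a Ramsey graph has chromatic number at least $R_r(k)$. It underlies many results on small Folkman numbers, see for instance \cite{Nenov}. A $K_{k+1}$-free graph on $n$ vertices has chromatic number $O(n^{1-1/k})$, so Lin's observation gives $F_r(k)=\Omega(R_r(k)^{k/(k-1)})$. This is a real gain for triangles, but for fixed $r$ and large $k$ the extra factor $R_r(k)^{1/(k-1)}$ is bounded.

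Finally, Erd\H{o}s and Rogers \cite{ER} asked how large a $K_k$-free induced subgraph a $K_{k+1}$-free graph must contain. The lower bound of Bollob\'as and Hind \cite{BH} for this problem rests on a dichotomy that we also use: either some neighborhood, which is $K_k$-free, is large, or all degrees are small.

\paragraph{Our contribution.}
We show that $F_r(k)/R_r(k)$ grows exponentially in $k$ for every $r\ge3$. The proof compares $F_r(k)$ with the true value of $R_r(k)$, so any future improvement for Ramsey numbers carries over with the same exponential gain.

The proofs are short and elementary. Their main ingredient is a colored complete graph with two kinds of vertices, which we call a \emph{template}. Vertices of the first kind stand for entire neighborhoods, and vertices of the second kind stand for independent sets. A template handles both sides of the dichotomy above in one coloring, and the resulting lower bound is the \emph{product} of the two numbers of vertices. We build templates in two ways: from optimal Ramsey colorings, and by a first moment argument in an inhomogeneous version of Brada\v{c}'s random graph.

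With two colors templates give little. There we apply the first moment method to a random coloring with a block structure adapted to the given graph. This improves the known bound by a factor $2^{\Omega(\sqrt k)}$, but leaves the exponential separation open.

\section{Main results}\label{sec:results}
Throughout, $k\ge3$ and the colors are $1,\dots,r$. We write $R(k_1,\dots,k_r)$ for the least $n$ such that every $r$-coloring of the edges of $K_n$ contains, for some $i$, a $K_{k_i}$ in color $i$. We abbreviate
\[
R_r(k;\ell)=R(\underbrace{k,\dots,k}_{r-1},\ell),
\]
so that $R_r(k;k)=R_r(k)$, $R_r(k;2)=R_{r-1}(k)$, and $R_1(k)=k$. A Folkman graph is always understood to be one for the parameters $k$ and $r$ under discussion.

\subsection{Three or more colors}
Our bounds for $r\ge3$ all come from colorings in which a large set of vertices avoids one color entirely.

\begin{definition}[Template]\label{def:template}
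Let $a\ge0$ and $b\ge1$. An \emph{$(a,b)$-template} is an $r$-coloring of the edges of the complete graph on a disjoint union $A\cup B$, with $|A|=a$ and $|B|=b$, such that there is no monochromatic $K_k$ and no edge of color $1$ has an endpoint in $A$.
\end{definition}

Viewed as a Ramsey coloring, a template only shows that $R_r(k)>a+b$. For Folkman graphs the sum turns into a product:

\begin{lemma}\label{lem:product}
If an $(a,b)$-template exists, then every Folkman graph has more than $(a+1)b$ vertices of degree at least $b$. In particular $F_r(k)>(a+1)b$.
\end{lemma}

We therefore want $b$ close to $R_r(k)$ while $a$ is still exponentially large. One way to achieve this is to let $A$ and $B$ share the clique size allowed in a single color.

\begin{lemma}\label{lem:join}
Let $r\ge3$ and $1\le t\le k-2$. There is an $(a,b)$-template with
\[
a=R_{r-1}(k;t+1)-1,\qquad b=R_r(k;k-t)-1 .
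\]
\end{lemma}

These two lemmas lead to our main result, which separates Folkman numbers from Ramsey numbers.

\begin{theorem}\label{thm:separation}
For every $r\ge3$ the ratio $F_r(k)/R_r(k)$ is at least exponential in $k$. More precisely:
\begin{enumerate}[label=(\roman*)]
\item For all $k\ge3$ and $r\ge3$,
\begin{equation}\label{eq:main}
F_r(k)>R_{r-2}(k)\cdot\frac{R_r(k)-2}{r}.
\end{equation}
In particular, $F_r(k)>2^{k/2}R_r(k)/(2r)$ when $r\ge4$.
\item For all $k\ge35000$ we have $F_3(k)>2^{k/35000}R_3(k)$.
\end{enumerate}
\end{theorem}

We have not optimized the constant in (ii). It is small because the argument knows nothing about the structure of optimal Ramsey colorings. If one only asks for an explicit bound, then a random template gives a much larger gain over the known rate $2^{(r-1)k/2}$:

\begin{theorem}\label{thm:explicit}
For all $k\ge3$ and $r\ge3$,
\[
F_r(k)\ge 2^{(r-7/4)k-8r-1}.
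\]
\end{theorem}

\subsection{Two colors}
A $K_{k+1}$-free graph on $n$ vertices can have about $(n/k)^k$ copies of $K_k$, so coloring its edges independently and counting cliques does not get past $2^{k/2}$ by more than a polynomial factor. Instead we partition the vertices into independent sets and color pairs of parts. Cliques that meet the same parts are then monochromatic together, and should be counted only once.

\begin{definition}[Trace]
Given a partition of the vertices of a graph into independent sets, the \emph{trace} of a clique is the set of parts that it meets.
\end{definition}

Large independent sets make many cliques share a trace. When there are no large independent sets, the last few vertices of a maximum clique have few possible positions. The next lemma combines these two effects.

\begin{lemma}\label{lem:traces}
Let $G$ be a $K_{k+1}$-free graph with at most $n$ vertices, and let $s\ge2$ and $1\le h\le k$ be integers. There is a partition of $V(G)$ into independent sets for which the number of distinct traces of copies of $K_k$ is at most
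\[
n^{k-h}s^{h(h+1)/2}+n^ks^{h-k}.
\]
\end{lemma}

Balancing the two terms gives the following bound.

\begin{theorem}\label{thm:two}
For all $k\ge3$,
\[
F_2(k)>2^{k/2+\sqrt{k/8}-3}.
\]
\end{theorem}

Unlike Theorem~\ref{thm:separation}, this improves on the known \emph{lower bound} for $R_2(k)$ and makes no comparison with $R_2(k)$ itself.

\section{Examples}\label{sec:examples}
The size of the gain depends on how $k$ and $r$ compare. We describe three regimes, and give the calculations in Appendix~\ref{sec:derivation}.

\subsection{Large cliques}
Table~\ref{tab:large} lists the bounds from Theorems~\ref{thm:explicit} and~\ref{thm:two} for a few values of $r$. The ratio between the exponent $r-7/4$ and the exponent $(r-1)/2$ from \cite{Bradac} is $5/4$ for three colors and tends to $2$ as $r$ grows.

\begin{table}[H]
\centering\small
\caption{Lower bounds on $F_r(k)$ as $k\to\infty$, up to factors polynomial in $k$.}
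\label{tab:large}
\begin{tabular}{lll}
\toprule
$r$ & From $F_r(k)\ge R_r(k)$ and \cite{Erdos,Bradac} & This paper\\
\midrule
$2$ & $2^{k/2}$ & $2^{k/2+\sqrt{k/8}}$\\
$3$ & $2^{k}$ & $2^{5k/4}$\\
$4$ & $2^{3k/2}$ & $2^{9k/4}$\\
$5$ & $2^{2k}$ & $2^{13k/4}$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Triangles}
For $k=3$, removing a color changes the Ramsey number by a factor of at most $r$. As a result, for all $r\ge3$,
\begin{equation}\label{eq:triangles}
F_r(3)>R_{r-2}(3)\bigl(R_{r-1}(3)-1\bigr)\ge \frac{R_r(3)^2}{r^3}.
\end{equation}
Since $R_r(3)>2^r$, this raises the exponent $3/2$ given by the chromatic number to $2-o(1)$. Moreover, every Folkman graph has more than $R_r(3)^3/(3r^4)$ edges. Table~\ref{tab:triangles} shows that the gap is already visible for small $r$.

\begin{table}[H]
\centering\small
\caption{The first inequality of \eqref{eq:triangles}, evaluated with the values and bounds from \cite{Survey}.}
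\label{tab:triangles}
\begin{tabular}{lll}
\toprule
$r$ & Ramsey number & Folkman number\\
\midrule
$4$ & $51\le R_4(3)\le62$ & $F_4(3)\ge97$\\
$5$ & $162\le R_5(3)\le307$ & $F_5(3)\ge851$\\
$6$ & $538\le R_6(3)\le1838$ & $F_6(3)\ge8212$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Many colors}\label{sec:many}
For $k\ge4$ we cannot rule out that $R_r(k)$ is much larger than $R_{r-2}(k)$, but this can happen only rarely. For every $k\ge3$, $\varepsilon\in(0,1)$, and integer $x\ge4$, the inequality
\begin{equation}\label{eq:most}
F_r(k)>\frac{R_r(k)^{2-\varepsilon}}{2r}
\end{equation}
holds for all but at most $2\varepsilon^{-1}\ln(2x\log_2x)$ of the integers $r\in[4,x]$.

A smaller power is available without exceptional values of $r$. By \cite{Order}, the ratio $\log R_r(k)/(rk\log r)$ is bounded above and below by positive absolute constants for $r\ge2$ and $k\ge3$. Combined with Theorem~\ref{thm:separation}, this gives an absolute constant $c>0$ such that $F_r(k)\ge R_r(k)^{1+c}$ for all but finitely many pairs $k,r\ge3$. This is the only place where we use \cite{Order}.

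\section{Discussion and overview}
We comment on the limits of the method and on the questions that remain.

\paragraph{Two colors.}
In a template with $r=2$ all edges inside $A$ have the same color, so $a\le k-1$ and Lemma~\ref{lem:product} gains at most a factor $k$ over $R_2(k)$. The third color is what allows exponentially many neighborhoods to be used at once. We do not know whether $F_2(k)/R_2(k)$ grows exponentially, nor whether $F_2(k)\ge2^{(1/2+c)k}$ for some $c>0$.

\paragraph{Beyond the square.}
Every template has $a<R_{r-1}(k)$ and $b<R_r(k)$. Hence Lemma~\ref{lem:product} cannot give more than $R_{r-1}(k)R_r(k)$, and \eqref{eq:main} falls short of this limit by one color and a factor of about $r$. It would be interesting to know whether $F_r(3)=R_r(3)^{2+o(1)}$ as $r\to\infty$.

\paragraph{Larger forbidden cliques.}
One can also ask for the smallest Ramsey graph for $K_k$ that contains no $K_\ell$, where $\ell>k+1$, see \cite{RRS}. Neighborhoods may then contain $K_k$, and Lemma~\ref{lem:product} no longer applies. We do not know how large $\ell-k$ can be while an exponential separation persists.

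\section{Proofs}
We first prove the two lemmas on templates and deduce Theorem~\ref{thm:separation}. We then prove Theorems~\ref{thm:explicit} and~\ref{thm:two}, both by the first moment method. We use the classical inequalities of Erd\H{o}s and Szekeres \cite{ES}, namely $R(j+1,s)\le\binom{j+s-1}{j}$ and, when all $k_i\ge3$,
\begin{equation}\label{eq:ES}
R(k_1,\dots,k_r)\le2+\sum_{i=1}^r\bigl(R(k_1,\dots,k_i-1,\dots,k_r)-1\bigr).
\end{equation}
Iterating \eqref{eq:ES} gives $R_r(k)\le r^{rk}$ for $r\ge2$.

\subsection{Proof of Lemma~\ref{lem:product}: From templates to colorings}
We remove large neighborhoods for as long as possible and map each of them to a vertex of $A$. What is left has a proper vertex coloring by $B$.

\begin{proof}[Proof of Lemma~\ref{lem:product}]
Let $G$ be $K_{k+1}$-free, let $U$ be its set of vertices of degree at least $b$, and suppose that $|U|\le(a+1)b$. We color the edges of $G$ without a monochromatic $K_k$.

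Put $G_0=G$. If $G_{i-1}$ has a non-empty subgraph of minimum degree at least $b$, choose a vertex $v_i$ of that subgraph, let $P_i$ be its neighborhood in that subgraph, and put $G_i=G_{i-1}-P_i$. The sets $P_i$ are disjoint subsets of $U$ of size at least $b$, and $v_i$ lies in $U\setminus(P_1\cup\dots\cup P_i)$. If step $a+1$ could be carried out we would have $|U|>(a+1)b$. So the process stops after $m\le a$ steps.

Every non-empty subgraph of $G_m$ has a vertex of degree at most $b-1$. Therefore $G_m$ has a proper vertex coloring with $b$ colors, which we regard as a map $\varphi\colon V(G_m)\to B$. Extend $\varphi$ to $V(G)$ by sending $P_1,\dots,P_m$ to $m$ distinct vertices of $A$. Give an edge $xy$ of $G$ the template color of $\varphi(x)\varphi(y)$ if $\varphi(x)\ne\varphi(y)$, and color $1$ otherwise.

Suppose that $C$ is a monochromatic $K_k$. The template has no monochromatic $K_k$, so two vertices $x,y\in C$ have the same image. Preimages of vertices of $B$ are independent, so $x,y\in P_i$ for some $i$, and $C$ has color $1$. No template edge at $\varphi(x)\in A$ has color $1$, so no edge of color $1$ leaves $P_i$. Hence $C\subseteq P_i$. But then $C\cup\{v_i\}$ is a $K_{k+1}$ in $G$, a contradiction.
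\end{proof}

\subsection{Proof of Lemma~\ref{lem:join}: Templates from Ramsey colorings}
\begin{proof}[Proof of Lemma~\ref{lem:join}]
Color the edges inside $A$ with the colors $2,\dots,r$, avoiding $K_k$ in colors $2,\dots,r-1$ and $K_{t+1}$ in color $r$. Color the edges inside $B$ with all $r$ colors, avoiding $K_k$ in colors $1,\dots,r-1$ and $K_{k-t}$ in color $r$. Both are possible by the choice of $a$ and $b$. Give all edges between $A$ and $B$ color $r$.

No edge of color $1$ meets $A$. A monochromatic clique in a color other than $r$ lies inside $A$ or inside $B$, so it has fewer than $k$ vertices. A clique of color $r$ has at most $t+(k-t-1)=k-1$ vertices.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:separation}: Separation from the Ramsey number}
For four or more colors it is enough to take $t=1$ in Lemma~\ref{lem:join}. For three colors we take $t$ to be a small multiple of $k$, and show that $a$ gains more from this choice than $b$ loses.

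\subsubsection{Auxiliary results}
The first lemma bounds the loss in $b$.

\begin{lemma}\label{lem:loss}
For $1\le t\le k-2$ we have $R_3(k)\le3^{3t-2}R_3(k;k-t)$.
\end{lemma}
\begin{proof}
Let $d=(d_1,d_2,d_3)\in\{0,\dots,t\}^3$ satisfy $|d|:=d_1+d_2+d_3\le3t-2$. We show by downward induction on $|d|$ that
\[
R(k-d_1,k-d_2,k-d_3)\le3^{3t-2-|d|}R_3(k;k-t).
\]
If some $d_i=t$, this follows from symmetry and monotonicity. That case includes $|d|=3t-2$. Otherwise $|d|\le3t-3$ and all $k-d_i\ge3$. By \eqref{eq:ES} the left-hand side is then at most the sum of three Ramsey numbers, each covered by the induction hypothesis with $|d|+1$. Taking $d=0$ proves the lemma.
\end{proof}

The second lemma bounds the gain in $a$. It is an instance of the argument of Erd\H{o}s~\cite{Erdos}.

\begin{lemma}\label{lem:gain}
If $t\ge1$ and $k\ge35000t$, then $R(k,t+1)>64^t$.
\end{lemma}
\begin{proof}
Let $n=64^t$ and $p=2^{-12}$. Give each edge of $K_n$ independently color $2$ with probability $p$, and color $1$ otherwise. The expected number of copies of $K_{t+1}$ in color $2$ is at most $(np^{t/2})^{t+1}/(t+1)!\le1/2$. Since $k-1\ge34070t\ge(12\cdot2^{12}\ln2)\,t$, we have $ne^{-p(k-1)/2}\le1$. So the expected number of copies of $K_k$ in color $1$ is at most $(ne^{-p(k-1)/2})^k/k!\le1/6$. The two expectations add up to less than $1$.
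\end{proof}

\subsubsection{The general inequality}
Apply Lemma~\ref{lem:join} with $t=1$. Then $a+1=R_{r-1}(k;2)=R_{r-2}(k)$, while \eqref{eq:ES} and symmetry give
\[
b=R_r(k;k-1)-1\ge\frac{R_r(k)-2}{r}.
\]
Lemma~\ref{lem:product} now yields \eqref{eq:main}. If $r\ge4$, then $R_{r-2}(k)\ge R_2(k)>2^{k/2}$ and $R_r(k)-2\ge R_r(k)/2$. This proves part~(i). \qed

\subsubsection{Three colors}
Let $k\ge35000$, and apply Lemma~\ref{lem:join} with $r=3$ and $t=\lfloor k/35000\rfloor$. By Lemmas~\ref{lem:gain} and~\ref{lem:loss},
\[
a+1=R(k,t+1)>64^t,\qquad b\ge\tfrac12R_3(k;k-t)\ge\tfrac92\cdot27^{-t}R_3(k).
\]
Hence Lemma~\ref{lem:product} gives
\[
F_3(k)>\frac92\left(\frac{64}{27}\right)^tR_3(k)>2^{t+1}R_3(k)>2^{k/35000}R_3(k),
\]
which proves part~(ii). \qed

\subsection{Proof of Theorem~\ref{thm:explicit}: A random template}
We overlay $r-1$ independent random $K_k$-free graphs and give the remaining edges the last color, as in \cite{AR,Wigderson,Bradac}. The difference here is that the graph for color $1$ lives on $B$ only. The probability that a set is a clique in the last color then depends on how it splits between $A$ and $B$, and we choose $a$ and $b$ so that every split is unlikely.

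\subsubsection{Auxiliary results}
The $K_k$-free graph is that of Brada\v{c} \cite{Bradac}. Let $d=k-1$ and
\[
\Omega=\bigl\{(x,y)\in\F_2^d\times\F_2^d:\ip xy=1\bigr\}.
\]
For a linearly ordered set $V$, define the random graph $H(V)$ as follows. Choose $(x_v,y_v)\in\Omega$ uniformly and independently for each $v\in V$, and join $u<v$ when $\ip{x_u}{y_v}=0$. The next lemma is essentially contained in \cite{Bradac}, see also \cite{Order}. We include a proof for completeness.

\begin{lemma}\label{lem:bradac}
The graph $H(V)$ is always $K_k$-free. A given set of $s\le k$ vertices is independent in $H(V)$ with probability at most $2^{4s-s^2/2}$.
\end{lemma}
\begin{proof}
If $v_1<\dots<v_k$ formed a clique, the matrix $(\ip{x_{v_i}}{y_{v_j}})_{i,j}$ would be triangular with unit diagonal, and so of rank $k$. This is impossible, because its rank is at most $d$.

For the second claim, let $x_1,y_1,\dots,x_s,y_s$ be independent uniform vectors in $\F_2^d$, and let $\mathcal E$ be the event that $\ip{x_i}{y_j}=1$ for all $i\le j$. A uniform pair lies in $\Omega$ with probability $(1-2^{-d})/2\ge1/4$. So the probability in the lemma is at most $4^s\,\mathbb P(\mathcal E)$.

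Let $\rho_j$ be the dimension of the span of $x_1,\dots,x_j$, and let $D$ be the set of indices $j$ for which $x_j$ lies in the span of $x_1,\dots,x_{j-1}$. Given $x_1,\dots,x_s$, the vector $y_j$ satisfies its constraints with probability at most $2^{-\rho_j}$, independently for different $j$. Moreover,
\[
\sum_{j=1}^s\rho_j=\frac{s(s+1)}2-\sum_{j\in D}(s-j+1),
\]
and $\mathbb P(D=D_0)\le\prod_{j\in D_0}2^{j-1-d}$ for every $D_0\subseteq\{1,\dots,s\}$. Summing over $D_0$ and using $s-d\le1$,
\[
\mathbb P(\mathcal E)\le2^{-s(s+1)/2}\sum_{D_0}2^{(s-d)|D_0|}\le3^s\,2^{-s(s+1)/2}.
\]
The claim follows since $12^s\le2^{4s}$.
\end{proof}

\subsubsection{The first moment}
Put
\[
\alpha=\frac r2-\frac98,\qquad\beta=\alpha+\frac12,\qquad a=\bigl\lfloor2^{\alpha k-4r}\bigr\rfloor,\qquad b=\bigl\lfloor2^{\beta k-4r}\bigr\rfloor,
\]
so that $\alpha+\beta=r-7/4$. If $b=0$, then $(\alpha+\beta)k<8r$ and the theorem is trivial. So assume that $b\ge1$.

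Take disjoint sets $A$ and $B$ of sizes $a$ and $b$, and order $A\cup B$ arbitrarily. Let $H_1$ be a copy of $H(B)$ and let $H_2,\dots,H_{r-1}$ be copies of $H(A\cup B)$, all independent. Give each pair of vertices the least color $i$ for which it is an edge of $H_i$, and color $r$ if there is no such $i$. No edge of color $1$ meets $A$, and by Lemma~\ref{lem:bradac} the colors $1,\dots,r-1$ contain no $K_k$.

Let $S$ be a set of $k$ vertices, of which $j$ lie in $B$. It is a clique of color $r$ precisely when $S$ is independent in each of $H_2,\dots,H_{r-1}$ and $S\cap B$ is independent in $H_1$. By Lemma~\ref{lem:bradac} this has probability at most
\[
2^{4(r-1)k-(r-2)k^2/2-j^2/2}.
\]
The number of such sets $S$ is at most $2^{(\alpha k-4r)(k-j)+(\beta k-4r)j}=2^{\alpha k^2+jk/2-4rk}$. Since $\alpha-(r-2)/2=-1/8$, the expected number of copies of $K_k$ in color $r$ is at most
\[
\sum_{j=0}^k2^{-k^2/8+jk/2-j^2/2-4k}=\sum_{j=0}^k2^{-(j-k/2)^2/2-4k}\le(k+1)2^{-4k}<1.
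\]
Hence an $(a,b)$-template exists, and Lemma~\ref{lem:product} gives
\[
F_r(k)>(a+1)b\ge2^{\alpha k-4r}\cdot2^{\beta k-4r-1}=2^{(r-7/4)k-8r-1}.
\]
This proves the theorem. \qed

\subsection{Proof of Lemma~\ref{lem:traces}: Counting traces}
\begin{proof}[Proof of Lemma~\ref{lem:traces}]
Choose a maximal family of disjoint independent sets of size $s$, and let $W$ be the set of remaining vertices. The family has at most $n/s$ members, and $W$ contains no independent set of size $s$. The partition consists of this family and the singletons of $W$. Each copy of $K_k$ meets exactly $k$ parts. We distinguish two cases.

\emph{Case (i): cliques with fewer than $h$ vertices in $W$.} The trace consists of $i<h$ singletons and $k-i$ members of the family. The number of such traces is at most
\[
\sum_{i=0}^{h-1}n^i(n/s)^{k-i}\le n^ks^{h-k}.
\]

\emph{Case (ii): cliques with at least $h$ vertices in $W$.} Here we count the cliques themselves. List the vertices of the clique so that the last $h$ lie in $W$. There are at most $n^{k-h}$ choices for the first $k-h$ vertices. Suppose that a clique on $k-j$ vertices has been chosen, where $1\le j\le h$. Its common neighborhood in $W$ contains no $K_{j+1}$, because $G$ is $K_{k+1}$-free, and it contains no independent set of size $s$. So the number of choices for the next vertex is less than
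\[
R(j+1,s)\le\binom{j+s-1}{j}=\prod_{i=1}^j\frac{s+i-1}{i}\le s^j .
\]
Multiplying over $j=h,\dots,1$ gives at most $n^{k-h}s^{h(h+1)/2}$ cliques.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}: Two colors}
For $k<32$ the theorem follows from $F_2(k)\ge R_2(k)>2^{k/2}$. Let $k\ge32$ and put
\[
g=\bigl\lfloor\sqrt{k/8}\bigr\rfloor,\qquad s=2^g,\qquad h=4g,\qquad L=\frac k2+g-2,\qquad n=2^L.
\]
Then $g\ge2$ and $8g^2\le k$, so that $h\le k$ and $L\ge k/2$. Let $G$ be a $K_{k+1}$-free graph with at most $n$ vertices, and take the partition from Lemma~\ref{lem:traces}. The two terms in that lemma are $n^k2^{-u}$ and $n^k2^{-w}$, where
\begin{align*}
u&=hL-\frac{gh(h+1)}2\ge2gk-8g^3-2g^2\ge gk-\frac k4,\\
w&=g(k-h)=gk-4g^2\ge gk-\frac k2 .
\end{align*}
So the number of traces is at most $2\cdot2^{kL-gk+k/2}=2^{1+k^2/2-3k/2}$.

Assign to each pair of parts an independent uniform color from $\{1,2\}$, and give each edge of $G$ the color of the pair of parts that it joins. This colors all edges, since the parts are independent sets. A copy of $K_k$ is monochromatic precisely when all $\binom k2$ pairs in its trace have the same color. The expected number of traces for which this happens is at most
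\[
2^{1+k^2/2-3k/2}\cdot2^{1-k(k-1)/2}=2^{2-k}<1 .
\]
Hence $G$ is not a Folkman graph, and $F_2(k)>2^L>2^{k/2+\sqrt{k/8}-3}$. \qed

\appendix
\section{Derivation of examples}\label{sec:derivation}
Table~\ref{tab:large} follows by substitution. Here we derive the other claims of Section~\ref{sec:examples}.

\subsection{Triangles}
Write $R_j=R_j(3)$. Lemma~\ref{lem:join} with $k=3$ and $t=1$ gives a template with $a+1=R_{r-2}$ and $b=R_{r-1}-1$. With Lemma~\ref{lem:product} this proves the first inequality of \eqref{eq:triangles}. Table~\ref{tab:triangles} follows using $R_2=6$, $R_3=17$, $R_4\ge51$, and $R_5\ge162$.

By \eqref{eq:ES} we have $R_j\le j(R_{j-1}-1)+2\le jR_{j-1}$ for $j\ge2$. Together with $R_r>2^r\ge2r$ this gives
\[
a+1\ge\frac{R_r}{r(r-1)},\qquad b\ge\frac{R_r-2}{r}\ge\frac{(r-1)R_r}{r^2},
\]
and the second inequality of \eqref{eq:triangles} follows. Finally, by the degree statement in Lemma~\ref{lem:product}, a Folkman graph has more than $(a+1)b^2/2$ edges. This is at least $R_r^3/(3r^4)$, because $(r-1)/r\ge2/3$.

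\subsection{Many colors}
Fix $k$ and put $L_r=\log_2R_r(k)$. This sequence is non-decreasing, with $L_2\ge k/2$ and $L_x\le xk\log_2x$. Therefore
\[
\prod_{r=4}^x\frac{L_r}{L_{r-2}}=\frac{L_xL_{x-1}}{L_3L_2}\le(2x\log_2x)^2 .
\]
Every factor is at least $1$, and each $r$ with $L_{r-2}<(1-\varepsilon)L_r$ contributes a factor larger than $e^\varepsilon$. So there are at most $2\varepsilon^{-1}\ln(2x\log_2x)$ such values of $r$. For all others $R_{r-2}(k)\ge R_r(k)^{1-\varepsilon}$, and \eqref{eq:most} follows from \eqref{eq:main}.

For the last claim of Section~\ref{sec:many}, the result of \cite{Order} gives an absolute constant $c_1>0$ with $R_{r-2}(k)\ge R_r(k)^{c_1}$ for all $r\ge4$ and $k\ge3$. Then \eqref{eq:main} yields $F_r(k)>R_r(k)^{1+c_1}/(2r)$. Since $R_r(k)\ge2^{\max(r,k/2)}$, we have $2r\le R_r(k)^{c_1/2}$ for all but finitely many pairs $(k,r)$. For $r=3$ the claim follows from Theorem~\ref{thm:separation}(ii) and $R_3(k)\le27^k$.

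\end{document}
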